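\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{nt}{Number Theory Result}
\newtheorem{probres}{Probability Result}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\title[A short proof of the almost sure bounds for weighted Steinhaus sums]{A short proof of the sharp almost sure bounds for weighted Steinhaus sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Hardy's sharp almost sure upper and lower bounds for $\sum_{n\le x}f(n)/\sqrt n$, where $f$ is a Steinhaus random multiplicative function. We show that the running maxima of this sum and of its Euler product almost surely agree up to powers of $\log\log x$. Both bounds then follow from the classical law of the iterated logarithm.
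\end{abstract}

\maketitle

\section{Introduction}

Let $(\theta_p)_{p\text{ prime}}$ be independent and uniformly distributed on $\mathbb R/2\pi\mathbb Z$. The completely multiplicative function $f$ with $f(p)=e^{i\theta_p}$ is called the \emph{Steinhaus random multiplicative function}. We are concerned with its weighted sum and its Euler product,
\[
M(x)\coloneqq\sum_{n\le x}\frac{f(n)}{\sqrt n},
\qquad
F_y\coloneqq\prod_{p\le y}\Bigl(1-\frac{f(p)}{\sqrt p}\Bigr)^{-1}.
\]
Aymone, Heap and Zhao \cite{AHZ} studied $M(x)$ as a model for $\zeta(1/2+it)$, and proved among other things that $M(x)\ll(\log x)^{1/2+\varepsilon}$ almost surely. The true size of the large fluctuations was found by Hardy \cite{Hardy}, to whom the next two theorems are due. Here $\log_k$ is the logarithm iterated $k$ times.

\begin{theorem}[Upper Bound]\label{T:1}
Let $\varepsilon>0$. With probability one,
\[ M(x)\ll\exp\bigl((1+\varepsilon)\sqrt{\log_2x\log_4x}\bigr)\qquad(x\to\infty). \]
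\end{theorem}

\begin{theorem}[Lower Bound]\label{T:2}
Let $\varepsilon>0$. With probability one,
\[ \limsup_{x\to\infty}\frac{|M(x)|}{\exp\bigl((1-\varepsilon)\sqrt{\log_2x\log_4x}\bigr)}\ge1. \]
\end{theorem}

Our purpose is to give a simpler proof. We obtain both theorems from a more precise statement, which compares the running maxima
\[ M^*(x)=\max_{1\le t\le x}|M(t)|,\qquad F^*(x)=\max_{1\le y\le x}|F_y|. \]
Both of these are at least $1$, since $M(1)=F_1=1$.

\begin{theorem}[Comparison]\label{T:3}
With probability one,
\[ (\log_2x)^{-2}F^*(x)\ll M^*(x)\ll(\log_2x)^4F^*(x)\qquad(x\to\infty). \]
\end{theorem}

Hardy's proof of Theorem \ref{T:1}, the only one we know of, builds on the work of Lau, Tenenbaum and Wu \cite{LTW} on unweighted sums. It sorts the integers by their largest prime factor, takes high conditional moments, smooths the resulting sums, and passes by Parseval's identity to integrals of Euler products, which are treated following Gerspach \cite{Gerspach}. The largest prime factor, smoothing and Parseval's identity also underlie the work of Caich \cite{Caich}, that of Atherfold \cite{Atherfold} on weighted Rademacher sums, and the sharp bounds for $\sum_{n\le x}f(n)$ of Durkan and Pearce-Crump \cite{DPC} and Verreault \cite{Verreault}. One cannot get Theorem \ref{T:1} from those sharp bounds by partial summation, which loses a factor $\log x$.

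The proof below takes a different route. It needs no conditioning on good events, no smoothing, no Parseval identity, no arithmetic estimates in short intervals and no Berry--Esseen theorem. The results we quote are Mertens' estimates, Doob's inequality, and Kolmogorov's law of the iterated logarithm for bounded independent random variables.

\subsection{Outline of the proof of Theorem \ref{T:1}}
There are three lemmas. Lemma \ref{L:chain} reduces matters to $(\log x)^{O(1)}$ test points. This is the fourth moment chaining of \cite[Lemma 2.3]{LTW} and \cite[Lemma 2]{Hardy}, combined with the Rademacher--Menshov argument.

Lemma \ref{L:parts} is the main step. It says that $M(x)$, divided by a root mean square $N$ of the function $M$ itself, has $2q$-th moment at most $(Cq)^{2q}$. This is ample for a union bound over the test points. To prove it we expand $M(x)\log x$ over the primes, as in the mean value theorems of Wirsing \cite{Wirsing} and Hal\'asz, and integrate by parts in each $\theta_p$. Dividing by $N$ does no harm, because the derivative of $M$ in $\theta_p$ is a combination of dilates of $M$. Bounding moments through such a recursion is an idea from Stein's method; see Chatterjee \cite{Chatterjee} and Nourdin and Peccati \cite{NP}. Stein's method was used for a central limit theorem for random multiplicative functions in \cite{CS}. A different self-normalisation, by a martingale quadratic variation, appears in the work of Buraczewski and Iksanov \cite{BI}.

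As $N$ is an average, it can be estimated one point at a time. Lemma \ref{L:telescope} does this with a telescoping identity of Buchstab type, which writes $M(x)$ as a combination of $O(\log_2x)$ products $F_y$ whose coefficients have bounded second moment. It takes the place of the Euler product integrals in \cite{Gerspach,Hardy}.

\subsection{Outline of the proof of Theorem \ref{T:2}}
An Euler product at $1/2+\sigma$ is a weighted average of its partial sums. We borrow from \cite{Hardy} the choice $\sigma\asymp\log_2x/\log x$, for which the partial sums beyond $x$ contribute little, so that this product is not much larger than $M^*(x)$. One second moment calculation then removes the shift $\sigma$.

\subsection{Notation}
Put $z_n=f(n)/\sqrt n$. Then $z_{mn}=z_mz_n$, and the $z_n$ are orthogonal with $\E|z_n|^2=1/n$. Note that $M(t)=0$ for $0<t<1$. We write $\|Z\|_q=(\E|Z|^q)^{1/q}$, and set
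\[ X_{-1}=1,\qquad X_k=2^{2^k}\quad(k\ge0). \]
Throughout, $l\ge1$ is an integer and $L=2^l$, so that $X_l=2^L$. Implied constants are absolute, except in almost sure bounds, where they may depend on $f$ and $\varepsilon$. We use Mertens' estimates \cite[Theorem 2.7]{MV} in the form
\[
\sum_{p\le y}\frac{\log p}p=\log y+O(1),\quad
\sum_{p\le y}\frac1p=\log_2y+O(1),\quad
\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{-1}\asymp\log y
\]
for $y\ge2$.

\section{Upper bound}

The upper bound rests on the following estimate.

\begin{proposition}\label{P:upper}
We have
\[ \E\max_{X_{l-1}\le x<X_l}\frac{|M(x)|}{F^*(X_{l-1})}\ll l^2. \]
\end{proposition}

\subsection{Reducing to test points}
The test points in $[X_{l-1},X_l)$ are the elements of
\[ \mathcal T=\bigl\{2^j(1+a2^{-4l}):\ j,a\in\mathbb Z,\ L/2\le j<L,\ 0\le a<2^{4l}\bigr\}. \]
There are at most $2^{5l}$ of them.

\begin{lemma}\label{L:chain}
There is a random variable $\mathcal E\ge0$ with $\|\mathcal E\|_4\ll1$ such that
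\begin{equation}\label{e:test}
\max_{X_{l-1}\le x<X_l}|M(x)|\le\max_{x\in\mathcal T}|M(x)|+\mathcal E.
\end{equation}
Moreover, for each integer $0\le j<L$,
\begin{equation}\label{e:osc}
\Bigl\|\max_{2^j\le x<2^{j+1}}|M(x)-M(2^j)|\Bigr\|_2\ll l.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le k\le j$, cut $(2^j,2^{j+1}]$ into $2^k$ intervals $I=(u,u+2^{j-k}]$, and let $\Delta_{j,k}$ be the largest of the numbers $|\sum_{n\in I}z_n|$. Put $\Delta_{j,k}=0$ for $k>j$. Bounding the maximum by a sum and using orthogonality, we get
\[ \E\Delta_{j,k}^2\le\sum_{2^j<n\le2^{j+1}}\frac1n\le1. \]
Let $\tau$ be the divisor function. By orthogonality, the inequality $\tau(ab)\le\tau(a)\tau(b)$ and Cauchy--Schwarz,
\[
\E\Bigl|\sum_{n\in I}z_n\Bigr|^4
=\sum_{\substack{a,b,c,d\in I\\ab=cd}}\frac1{ab}
\le\Bigl(\sum_{n\in I}\frac{\tau(n)}n\Bigr)^2
\le2^{-k}\sum_{n\in I}\frac{\tau(n)^2}n.
\]
Now $\sum_{n\le X_l}\tau(n)^2/n\le\prod_{p\le X_l}(1+4/p+O(p^{-2}))\ll2^{4l}$. Summing over all $I$ and all $j<L$ therefore gives $\E\max_{j<L}\Delta_{j,k}^4\ll2^{4l-k}$. Hence
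\[ \mathcal E\coloneqq\sum_{k>4l}\max_{j<L}\Delta_{j,k}\qquad\text{satisfies}\qquad\|\mathcal E\|_4\ll1. \]

Given $x\in[2^j,2^{j+1})$, let $x_k$ be $x$ rounded down to a multiple of $2^{j-k}$. Then $x_0=2^j$, and $M(x_k)=M(x)$ for $k\ge j$. For $1\le k\le j$, the interval $(x_{k-1},x_k]$ is empty or is one of the $I$ above. So $|M(x_k)-M(x_{k-1})|\le\Delta_{j,k}$ for every $k\ge1$, and
\[
|M(x)-M(x_{4l})|\le\mathcal E,\qquad
|M(x)-M(2^j)|\le\sum_{k=1}^{4l}\Delta_{j,k}+\mathcal E.
\]
The first inequality gives \eqref{e:test} and the second gives \eqref{e:osc}.
\end{proof}

\subsection{Bounding the sum by its own mean square}
For a step function $g$ on $(0,X_l)$ that vanishes on $(0,1)$, define the norm
\[ \|g\|_*=\Bigl(\frac1L\sum_{j=0}^{L-1}\ \max_{2^j\le t<2^{j+1}}|g(t)|^2\Bigr)^{1/2}. \]
Uniformly for $1\le x<X_l$ and $d,r\ge1$, we have
\begin{equation}\label{e:norm}
\begin{gathered}
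\int_1^x|g(t)|\frac{dt}t\le L\|g\|_*,\qquad
\|g(\cdot/d)\|_*\le\sqrt2\,\|g\|_*,\\
\sum_p\frac{\log p}p|g(x/p^r)|^2\ll L\|g\|_*^2.
\end{gathered}
\end{equation}
The first bound is Cauchy--Schwarz. For the second, if $2^a\le d<2^{a+1}$ then division by $d$ maps the $j$-th dyadic interval into the union of those with indices $j-a-1$ and $j-a$. For the third, the primes with $2^j\le x/p^r<2^{j+1}$ lie in an interval of the form $(u,2u]$, over which $\sum(\log p)/p\ll1$.

Put $N=\|M\|_*$. Since $M(1)=1$, we have $N\ge L^{-1/2}$.

\begin{lemma}\label{L:parts}
For $X_{l-1}\le x<X_l$ and every integer $q\ge1$, we have
\[ \|M(x)/N\|_{2q}\ll q. \]
\end{lemma}

\begin{proof}
Write
\[ Y(t)=\frac{M(t)}N,\qquad Z=Y(x),\qquad A_p=\sum_{r\ge1}2^{-r/2}|Y(x/p^r)|. \]
As $\|Y\|_*=1$, the third bound in \eqref{e:norm} and Cauchy--Schwarz show that, for every realisation of $f$,
\begin{equation}\label{e:A}
\sum_{p\le x}\frac{\log p}pA_p^2\ll L,
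\qquad\text{and hence}\qquad
\sum_{p\le x}\frac{\log p}pA_p\ll L.
\end{equation}
Multiplying $\log x=\log(x/n)+\sum_{p^r\mid n}\log p$ by $z_n/N$ and summing over $n\le x$, we obtain
\[ Z\log x=\int_1^xY(t)\frac{dt}t+\sum_{p\le x}\log p\sum_{r\ge1}z_p^r\,Y(x/p^r). \]
The integral is $O(L)$ by \eqref{e:norm}. The terms with $r\ge2$ contribute $O(A_p/p)$ to the inner sum. So by \eqref{e:A},
\begin{equation}\label{e:log}
Z\log x=\sum_{p\le x}\frac{\log p}{\sqrt p}\,e^{i\theta_p}\,Y(x/p)+O(L).
\end{equation}

Next we differentiate. With $\partial_p=\partial/\partial\theta_p$, and $v_p(n)$ the exponent of $p$ in $n$,
\[ \partial_pM(t)=i\sum_{n\le t}v_p(n)z_n=i\sum_{r\ge1}z_p^r\,M(t/p^r). \]
Since $N$ is a norm of a finite vector of trigonometric polynomials, it is Lipschitz in $\theta_p$. The triangle inequality and the second bound in \eqref{e:norm} give, for almost every $\theta_p$,
\[ |\partial_pN|\le\|\partial_pM\|_*\ll N/\sqrt p. \]
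As $N\ge L^{-1/2}$, each $Y(t)$ is also Lipschitz, and the quotient rule yields
\[ |\partial_pY(t)|\ll\frac1{\sqrt p}\sum_{r\ge0}2^{-r/2}|Y(t/p^r)|. \]
In particular $|\partial_pZ|\ll(|Z|+A_p)/\sqrt p$ and $|\partial_pY(x/p)|\ll A_p/\sqrt p$. Also $|Y(x/p)|\ll A_p$. Thus $H_p\coloneqq Y(x/p)Z^{q-1}\overline Z^{\,q}$ satisfies
\begin{equation}\label{e:H}
|\partial_pH_p|\ll\frac q{\sqrt p}\bigl(A_p|Z|^{2q-1}+A_p^2|Z|^{2q-2}\bigr).
\end{equation}

Now multiply \eqref{e:log} by $Z^{q-1}\overline Z^{\,q}$ and take expectations. Since $H_p$ is Lipschitz and periodic in $\theta_p$, integration by parts gives $\E[e^{i\theta_p}H_p]=i\,\E[e^{i\theta_p}\partial_pH_p]$. By \eqref{e:H} and \eqref{e:A}, we find that
\begin{align*}
\log x\cdot\E|Z|^{2q}
&\ll\E\sum_{p\le x}\frac{\log p}{\sqrt p}|\partial_pH_p|+L\,\E|Z|^{2q-1}\\
&\ll qL\bigl(\E|Z|^{2q-1}+\E|Z|^{2q-2}\bigr).
\end{align*}
Here $\log x\gg L$, and $\mu=\|Z\|_{2q}$ is finite because $|Z|\le\sqrt L$. H\"older's inequality gives $\mu^{2q}\ll q(\mu^{2q-1}+\mu^{2q-2})$, and so $\mu\ll q$.
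\end{proof}

\subsection{Extracting the Euler product}
Call a positive integer \emph{$y$-rough} if it has no prime factor $p\le y$. The only sieve bound we need comes from a classical counting argument, usually associated with Erd\H os.

\begin{nt}\label{N:rough}
For $u>0$ and $y\ge2$, the sum of $1/n$ over the $y$-rough integers $n\in(u/y,u]$ is at most $2$.
\end{nt}

\begin{proof}
If $an\le u$ for such an $n$, then $a<y$, so $n$ is the largest $y$-rough divisor of $an$. Distinct $n$ therefore have no common multiple up to $u$. It follows that $u\ge\sum_n\lfloor u/n\rfloor\ge\sum_nu/(2n)$.
\end{proof}

\begin{lemma}\label{L:telescope}
For $1\le x\le X_l$, we have $\|M(x)/F^*(X_{l-1})\|_2\ll l$.
\end{lemma}

\begin{proof}
Let $R_k(t)$ be the sum of $z_n$ over the $X_k$-rough $n\le t$, so that $R_{-1}(x)=M(x)$ and $R_l(x)=1$. For $k\ge0$, let $\mathcal S_k$ be the set of positive integers all of whose prime factors lie in $(X_{k-1},X_k]$, and put
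\[ G_k=\frac{F_{X_k}}{F_{X_{k-1}}}=\sum_{m\in\mathcal S_k}z_m,\qquad W_k=G_kR_k(x)-R_{k-1}(x). \]
The series converges absolutely. Since $F_{X_{k-1}}W_k=F_{X_k}R_k(x)-F_{X_{k-1}}R_{k-1}(x)$, summing over $k$ gives
\begin{equation}\label{e:telescope}
M(x)=F_{X_{l-1}}G_l-\sum_{k=0}^lF_{X_{k-1}}W_k.
\end{equation}
Hence $|M(x)|/F^*(X_{l-1})\le|G_l|+\sum_{k=0}^l|W_k|$. By Mertens' estimates $\E|G_l|^2=\sum_{m\in\mathcal S_l}1/m\ll1$, so it remains to show that $\E|W_k|^2\ll1$.

We have $R_{k-1}(x)=\sum_{m\in\mathcal S_k}z_mR_k(x/m)$, and therefore
\[ W_k=\sum_{m\in\mathcal S_k}\ \sum_{\substack{x/m<n\le x\\n\ X_k\text{-rough}}}z_{mn}, \]
where the products $mn$ are all distinct. Let $\Omega(m)$ be the number of prime factors of $m$, with multiplicity. As $m\le X_k^{\Omega(m)}$, the interval $(x/m,x]$ is covered by $\Omega(m)$ intervals of the form $(u/X_k,u]$. By orthogonality, Number Theory Result \ref{N:rough} and Mertens' estimates,
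\[
\E|W_k|^2\le2\sum_{m\in\mathcal S_k}\frac{\Omega(m)}m
=2\Bigl(\sum_{X_{k-1}<p\le X_k}\frac1{p-1}\Bigr)\sum_{m\in\mathcal S_k}\frac1m\ll1.\qedhere
\]
\end{proof}

\begin{remark}
In each term of \eqref{e:telescope} the two factors are independent. For $0<q\le1/2$ and $X_{l-1}\le x\le X_l$, this gives $\E|M(x)|^{2q}\ll\sum_{k=0}^{l}\E|F_{X_{k-1}}|^{2q}\ll_q(\log x)^{q^2}$, which is Gerspach's sharp upper bound \cite{Gerspach} for the low pseudomoments of $\zeta$. We do not use this.
\end{remark}

\subsection{Completing the proof of Proposition \ref{P:upper}}
By Lemma \ref{L:telescope} at $x=2^j$, together with \eqref{e:osc} and $F^*\ge1$,
\[ \E\max_{2^j\le t<2^{j+1}}\frac{|M(t)|^2}{F^*(X_{l-1})^2}\ll l^2\qquad(0\le j<L). \]
Averaging over $j$ shows that $\|N/F^*(X_{l-1})\|_2\ll l$. Next, let $U=\max_{x\in\mathcal T}|M(x)|/N$. Lemma \ref{L:parts} with $q=l$ gives
\[ \|U\|_2\le\|U\|_{2l}\le(2^{5l})^{1/(2l)}\max_{x\in\mathcal T}\|M(x)/N\|_{2l}\ll l. \]
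By \eqref{e:test} and Cauchy--Schwarz, the expectation in Proposition \ref{P:upper} is at most
\[ \|U\|_2\,\|N/F^*(X_{l-1})\|_2+\E\,\mathcal E\ll l^2, \]
as claimed. \qed

\subsection{The law of the iterated logarithm for the Euler product}

\begin{probres}[Kolmogorov \cite{Kolmogorov}; see also {\cite[Chapter 8]{Gut}}]\label{PR:LIL}
Let $\xi_1,\xi_2,\dots$ be independent, uniformly bounded, real random variables of mean zero, and suppose that $s_n^2=\sum_{k\le n}\var\,\xi_k\to\infty$. Then almost surely
\[ \limsup_{n\to\infty}\frac{\xi_1+\dots+\xi_n}{\sqrt{2s_n^2\log\log s_n^2}}=1. \]
\end{probres}

We have $\log|F_y|=\sum_{p\le y}\xi_p$, where
\[ \xi_p=-\log|1-z_p|=\sum_{r\ge1}\frac{\cos(r\theta_p)}{rp^{r/2}}. \]
These variables are independent and uniformly bounded, with mean zero and variance $1/(2p)+O(p^{-2})$. Thus $\sum_{p\le y}\var\,\xi_p=\frac12\log_2y+O(1)$. Writing $\phi(x)=\sqrt{\log_2x\log_4x}$, Probability Result \ref{PR:LIL} says that $\limsup_{y\to\infty}\log|F_y|/\phi(y)=1$ almost surely. Because $\phi$ is eventually increasing and unbounded, it follows that
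\begin{equation}\label{e:LIL}
\limsup_{x\to\infty}\frac{\log F^*(x)}{\phi(x)}=1\qquad\text{almost surely}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:1} and of the upper bound in Theorem \ref{T:3}]
By Markov's inequality, the maximum in Proposition \ref{P:upper} exceeds $l^4$ with probability $O(l^{-2})$. By the Borel--Cantelli lemma, this almost surely happens for only finitely many $l$. For large $x\in[X_{l-1},X_l)$ we have $l\asymp\log_2x$ and $F^*(X_{l-1})\le F^*(x)$, so almost surely
\[ |M(x)|\ll(\log_2x)^4F^*(x). \]
The right hand side is eventually increasing and unbounded, so the same bound holds for $M^*(x)$. Theorem \ref{T:1} now follows from \eqref{e:LIL}, since $\log_3x=o(\phi(x))$.
\end{proof}

\section{Lower bound}

We prove a counterpart of Proposition \ref{P:upper} in which the sum and the product change places.

\begin{probres}[Doob's inequality; see {\cite[Chapter 10]{Gut}}]\label{PR:Doob}
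If $(Z_k)_{k=0}^n$ is a square integrable complex martingale, then $\E\max_{k\le n}|Z_k|^2\le4\,\E|Z_n|^2$.
\end{probres}

\begin{proposition}\label{P:lower}
We have
\[ \E\max_{X_l\le y\le X_{l+1}}\frac{|F_y|}{M^*(X_l)}\ll\sqrt l. \]
\end{proposition}

\begin{proof}
Write $X=X_l$, so that $X_{l+1}=X^2$, and put $\sigma=l/\log X$. Let $S(t)$ be the sum of $z_n$ over those $n\le t$ that have no prime factor above $X$. By absolute convergence,
\[ D\coloneqq\prod_{p\le X}(1-z_pp^{-\sigma})^{-1}=\sigma\int_1^\infty S(t)\frac{dt}{t^{1+\sigma}}. \]
For $t\le X$ we have $S(t)=M(t)$. Since $M^*(X)\ge1$, this gives
\begin{equation}\label{e:D}
\frac{|D|}{M^*(X)}\le1+B,\qquad\text{where}\quad B=\sigma\int_X^\infty|S(t)|\frac{dt}{t^{1+\sigma}}.
\end{equation}
By orthogonality $\E|S(t)|^2\le\prod_{p\le X}(1-1/p)^{-1}\ll2^l$. As $X^{-\sigma}=e^{-l}$, Minkowski's inequality shows that $\|B\|_2\ll2^{l/2}e^{-l}\le1$.

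Now we compare $F_y$ with $D$. For real $b$, orthogonality gives
\[
\E\Bigl|\frac{1-bz_p}{1-z_p}\Bigr|^2
=\E\Bigl|1+(1-b)\sum_{r\ge1}z_p^r\Bigr|^2=1+\frac{(1-b)^2}{p-1}.
\]
The ratio $F_{X^2}/D$ is a product of independent factors of this shape, with $b=p^{-\sigma}$ for $p\le X$ and $b=0$ for $X<p\le X^2$. Note that $2\le X^{1/l}=e^{1/\sigma}\le X$. We use $(1-b)^2\le1-b\le\sigma\log p$ for $p\le X^{1/l}$, and $(1-b)^2\le1$ for the other primes. By Mertens' estimates,
\[
\E\Bigl|\frac{F_{X^2}}D\Bigr|^2
\le\exp\Bigl(\sigma\sum_{p\le X^{1/l}}\frac{\log p}{p-1}\Bigr)
\prod_{X^{1/l}<p\le X^2}\Bigl(1-\frac1p\Bigr)^{-1}\ll l.
\]
As $y$ increases from $X$ to $X^2$, the ratio $F_y/D$ is a martingale, since each new factor $(1-z_p)^{-1}$ has mean $1$ and is independent of the earlier primes. By \eqref{e:D}, Cauchy--Schwarz and Probability Result \ref{PR:Doob},
\[
\E\max_{X\le y\le X^2}\frac{|F_y|}{M^*(X)}
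\le\Bigl\|\max_{X\le y\le X^2}|F_y/D|\Bigr\|_2\,\|1+B\|_2\ll\sqrt l.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2} and of the lower bound in Theorem \ref{T:3}]
The maximum in Proposition \ref{P:lower} exceeds $l^2$ with probability $O(l^{-3/2})$. The Borel--Cantelli lemma then gives $|F_x|\ll(\log_2x)^2M^*(x)$ almost surely, and as before the same bound holds for $F^*(x)$. This completes the proof of Theorem \ref{T:3}.

With \eqref{e:LIL}, we conclude that almost surely $\limsup_{x\to\infty}\log M^*(x)/\phi(x)=1$. Fix a realisation for which this holds, and assume, as we may, that $\varepsilon<1$. If we had $|M(x)|\le e^{(1-\varepsilon)\phi(x)}$ for all large $x$, then $M^*(x)$ would eventually obey the same bound, which is a contradiction. So $|M(x)|>e^{(1-\varepsilon)\phi(x)}$ for arbitrarily large $x$, and Theorem \ref{T:2} follows.
\end{proof}

\end{document}
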